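\documentclass{amsart}

\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title[The Erd\H{o}s-Ginzburg-Ziv theorem for $C_m\ltimes C_{mn}$]
{A short proof of the Erd\H{o}s-Ginzburg-Ziv theorem for $C_m\ltimes C_{mn}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\mathsf d(G)$ be its small Davenport constant, and let $\mathsf E(G)$ be the least length that forces a sequence over $G$ to have $|G|$ terms with product one in some order. Han and Zhang showed that $\mathsf E(G)\le |G|+|G|/m+m-2$ whenever $G$ has a quotient $C_m\ltimes C_m$, and deduced that
$$\mathsf E(G)=|G|+\mathsf d(G)=m^2n+mn+m-2$$
for $G\cong C_m\ltimes C_{mn}$. We give a short, self-contained proof. Allowing one term of the sequence to count twice towards the length reduces the theorem to a single induction. The proof needs no inverse theorem, does not use Reiher's solution of the Kemnitz conjecture, and treats all kernels alike, whether cyclic, solvable or neither.
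\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with identity $1$. A sequence over $G$ is a finite multiset of elements of $G$. It is \emph{product-one} if some ordering of its terms multiplies to $1$, and \emph{product-one free} if it has no non-empty product-one subsequence. We write $\mathsf d(G)$ for the greatest length of a product-one free sequence, and $\mathsf E(G)$ for the least $l$ such that all sequences of length $l$ have a product-one subsequence of length $|G|$.

The theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} from 1961 gives $\mathsf E(C_n)=2n-1$ for the cyclic group of order $n$. In 1976, Olson \cite{Olson} proved $\mathsf E(G)\le 2|G|-1$ for all finite groups. Gao and Li \cite{GLi} lowered this to $\frac74|G|-1$ for non-cyclic solvable groups, and a recent preprint of Qu \cite{Qu} obtains $\frac32|G|$ for all non-cyclic groups. For abelian groups, Gao \cite{Gao} established the identity $\mathsf E(G)=|G|+\mathsf d(G)$, and Zhuang and Gao \cite{ZG} suggested that commutativity is not needed.

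\begin{conjecture}\label{con}
The identity $\mathsf E(G)=|G|+\mathsf d(G)$ holds in all finite groups.
\end{conjecture}

Throughout, $C_a\ltimes C_b$ stands for a semidirect product with normal factor $C_b$ and an arbitrary action. Bass \cite{Bass} confirmed Conjecture \ref{con} for dihedral groups, dicyclic groups and non-abelian groups of order $pq$, and Han \cite{Han} did so for $C_p\ltimes C_{pn}$, where $p,q$ are primes. In this paper, we give a new proof of the following theorem of Han and Zhang \cite[Theorem 1.2]{HZ}.

\begin{theorem}\label{main}
Let $m$ be a positive integer, and let $N$ be a normal subgroup of a finite group $G$ with $G/N\cong C_m\ltimes C_m$. Then
$$|G|+\mathsf d(G)\le \mathsf E(G)\le |G|+\frac{|G|}{m}+m-2.$$
In particular, for all positive integers $m,n$, every group $G\cong C_m\ltimes C_{mn}$ satisfies
$$\mathsf E(G)=|G|+\mathsf d(G)=m^2n+mn+m-2\quad\text{and}\quad \mathsf d(G)=mn+m-2.$$
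\end{theorem}

The proof in \cite{HZ} begins with two inductions for $C_m\ltimes C_m$, based on Reiher's solution \cite{Reiher} of the Kemnitz conjecture and on the Davenport constant of $C_p^3$. It then applies Olson's theorem if $m=1$, an inverse Erd\H{o}s-Ginzburg-Ziv theorem if $N$ is cyclic, and the bound of Gao and Li otherwise. (That bound, \cite[Lemma 2.5]{HZ}, is stated for solvable groups only.) Brescia and Mazumdar \cite[Theorem 4.1]{BM} recently gave a short proof of the formula for $\mathsf d(G)$, but that argument does not give the upper bound for $\mathsf E(G)$.

We use none of these results. Call a sequence \emph{weighted} if each term has weight $1$, except for at most one term, which has weight $2$. The weight of a subsequence is the sum of the weights of its terms. Weights serve only for counting and have no effect on products. The following stronger statement is suited to induction.

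\begin{theorem}\label{strong}
Let $N$ be a normal subgroup of order $n$ in $G$ with $G/N\cong C_m\ltimes C_m$, and let $k\ge2$ be an integer. Then every weighted sequence over $G$ with $(k+1)mn+m-2$ terms has a product-one subsequence of weight $kmn$.
\end{theorem}

The point is that a weighted sequence over $C_p\times C_p$ splits off the required number of product-one blocks, all of weight $p$ except for at most one of weight $2p$. The blocks therefore form a weighted sequence again. A block of double length also occurs in \cite{HZ}, where it is the case that calls for the inverse theorem. Here it is carried through the induction, and is absorbed at the end by an exchange argument that works in every finite group.

\section{Preliminaries}

The length $|S|$ of a sequence $S$ is its number of terms. We write $S\bdot T$ for concatenation, $g^{[k]}$ for $k$ copies of $g$, and $[a,b]$ for the set of integers from $a$ to $b$. The weight of a weighted sequence $S$ is $|S|$ or $|S|+1$, and an ordinary sequence is regarded as a weighted one with all weights $1$.

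The three lemmas of this section are known, and we include their proofs. The first is Kemperman's inequality \cite{Kem}, also called the Kemperman-Wehn theorem, proved by means of his transform.

\begin{lemma}\label{kemp}
Let $A_1,\ldots,A_l$ be subsets of a finite group. If some element has exactly one representation $a_1\cdots a_l$ with $a_i\in A_i$, then
$$|A_1\cdots A_l|\ge 1+\sum_{i=1}^l(|A_i|-1).$$
\end{lemma}

\begin{proof}
The partial products $a_1\cdots a_i$ are uniquely represented as well, so by induction it suffices to treat two sets $A,B$. Translating $A$ on the left and $B$ on the right, we may assume that $A\cap B^{-1}=\{1\}$. Among counterexamples with this property, take one that maximizes $|A|+|B|$, and then $|A|$. Since $A\cup B\subset AB$, there is $d\ne1$ in $A\cap B$, and then $d^{-1}\notin A\cup B$. Consider the pairs
$$(A\cup Ad,\ B\cap d^{-1}B)\quad\text{and}\quad(A\cap Ad^{-1},\ B\cup dB).$$
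Both have their product set inside $AB$. In both, $1\cdot1$ is the only representation of $1$, since any other would put $d^{-1}$ in $B$ or in $A$, respectively. The four sets have total size $2(|A|+|B|)$, so by maximality each pair has total size $|A|+|B|$ and is a counterexample. The maximality of $|A|$ now gives $Ad=A$. Hence $d^{-1}\in A$, a contradiction.
\end{proof}

The second is the usual Chevalley-Warning argument.

\begin{lemma}\label{cube}
Let $p$ be a prime, and let $f\in\mathbb F_p[X_1,\ldots,X_l]$ have degree less than $l$. If $f(0)\ne0$, then $f(v)\ne0$ for some non-zero $v\in\{0,1\}^l$.
\end{lemma}

\begin{proof}
Every monomial of $f$ omits a variable, so $\sum_{v\in\{0,1\}^l}(-1)^{v_1+\cdots+v_l}f(v)=0$.
\end{proof}

The third is the reduction used in the proof of \cite[Theorem 4.1]{BM}.

\begin{lemma}\label{group}
Suppose that $G/N\cong C_m\ltimes C_m$ with $m>1$, and let $p$ be the least prime divisor of $m$. Then $G$ has a normal subgroup $H\supset N$ with $G/H\cong C_p\times C_p$ and $H/N\cong C_{m/p}\ltimes C_{m/p}$.
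\end{lemma}

\begin{proof}
Write $G/N=\langle x\rangle\ltimes\langle y\rangle$ with $xyx^{-1}=y^s$, so that $s^m\equiv1\pmod m$. The order of $s$ modulo $p$ divides $\gcd(m,p-1)=1$. Hence $y^bx^a\mapsto(a,b)$ is a homomorphism of $G/N$ onto $\mathbb F_p^2$, with kernel $\langle x^p\rangle\ltimes\langle y^p\rangle$. Let $H$ be the preimage of this kernel in $G$.
\end{proof}

\section{On weighted sequences}

In this section, we prove one lemma for the inductive step and one for the base case. For ordinary sequences, the first is due to Alon and Dubiner \cite{AD} (part (1) and the last step of the proof) and to R\'onyai \cite{Ronyai} (part (2)). We observe that their arguments leave room for a term of weight $2$.

\begin{lemma}\label{step}
Let $p$ be a prime and $S$ a weighted sequence over $C_p\times C_p$.
\begin{enumerate}
\item If $|S|\ge3p-2$, then $S$ has a product-one subsequence of weight $p$ or $2p$.
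\item If $|S|\ge4p-2$, then $S$ has a product-one subsequence of weight $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|S|=3p-2$ in (1) and $|S|=4p-2$ in (2). Write the terms as $(a_i,b_i)\in\mathbb F_p^2$, with weights $w_i$, and identify subsequences with vectors in $\{0,1\}^{|S|}$. The polynomial
$$P=\Big(1-\big(\textstyle\sum_i a_iX_i\big)^{p-1}\Big)\Big(1-\big(\sum_i b_iX_i\big)^{p-1}\Big)\Big(1-\big(\sum_i w_iX_i\big)^{p-1}\Big)$$
has degree at most $3p-3$. It is non-zero exactly at the product-one subsequences of weight divisible by $p$.

(1) Apply Lemma \ref{cube} to $P$, and note that $S$ has weight less than $3p$.

(2) If $p=2$, there are at least five terms of weight $1$, and two of them are equal. Let $p$ be odd, and let $Q$ be the $p$-th elementary symmetric polynomial of the list in which each $X_i$ appears $w_i$ times. At a subsequence of weight $jp$, its value is $\binom{jp}{p}\equiv j\pmod p$. The polynomial $P\cdot(2-Q)$ has degree at most $4p-3$ and takes the value $2$ at the origin. By Lemma \ref{cube}, there is a non-empty product-one subsequence $T$ of weight $jp$ with $j\ne2$. As $S$ has weight less than $4p$, either $j=1$ and we are done, or $j=3$. In the latter case $|T|\ge3p-1$, so by (1), $T$ has a product-one subsequence of weight $p$ or $2p$. This subsequence or its complement in $T$ is the required one.
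\end{proof}

The next lemma contains Olson's theorem \cite{Olson} as its unweighted case. Singling out a most frequent term and distributing the other terms into sets is a classical device (compare \cite{Olson,Gao}). We arrange it so that two adjacent positions stay free for the term of weight $2$.

\begin{lemma}\label{base}
Let $N$ be a group of order $n$, let $L$ be a positive multiple of $n$, and let $S$ be a weighted sequence over $N$ of length $L+n-1$. If $S$ has a term of weight $2$, assume that $L>n$. Then $S$ has a product-one subsequence of weight $L$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. Write $S=z\bdot S'$, where $z$ is a term of the largest weight $r\in\{1,2\}$. All terms of $S'$ have weight $1$. Let $g$ be an element of the largest multiplicity $h$ in $S'$.

Call a tuple $(c_1,\ldots,c_L)\in N^L$ \emph{admissible} if $c_1\cdots c_L=1$ and its entries different from $g$ form a subsequence of $S'$. For example, $(g,\ldots,g)$ is admissible. Choose an admissible tuple for which $J=\{i:c_i=g\}$ has the least size. If $|J|\le h$, the whole tuple is a subsequence of $S'$ and we are done. So let $|J|\ge h+1$. The terms of $S'$ that differ from $g$ and are not used in the tuple form a sequence $U$ with
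\begin{equation}\label{count}
|U|=(L+n-2-h)-(L-|J|)=n-2+|J|-h\ge n-1.
\end{equation}

Cyclic shifts preserve admissibility, so we may assume that $c_1=g$, and that $c_2\ne g$ unless $J=[1,L]$. Put $J'=J\setminus[1,r]$. No element occurs more than $|J'|$ times in $U$. Indeed, this is clear if $|J'|\ge h$. Otherwise $r=2$, $J=[1,L]$ and $|J|=h+1$, so that $|U|=n-1\le L-2=|J'|$.

We can therefore assign each term of $U$ to a position in $J'$ in such a way that equal terms go to different positions. For $i\in[r+1,L]$, let $A_i$ consist of $c_i$ and the terms assigned to $i$. The element $c_{r+1}\cdots c_L$ has only one representation in $A_{r+1}\cdots A_L$, because a second one would give an admissible tuple with fewer entries equal to $g$. By Lemma \ref{kemp} and \eqref{count},
$$n\ge|A_{r+1}\cdots A_L|\ge1+|U|\ge n.$$
Thus $A_{r+1}\cdots A_L=N$ and $|J|=h+1$. Write $z^{-1}=a_{r+1}\cdots a_L$ with $a_i\in A_i$. At most $|J'|\le|J|-1=h$ of these factors equal $g$, so the factors form a subsequence of $S'$. Adjoining $z$ gives a product-one subsequence of $S$ of weight $(L-r)+r=L$.
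\end{proof}

\section{On the Erd\H{o}s-Ginzburg-Ziv theorem}

We now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{strong}]
We use induction on $m$. For $m=1$, apply Lemma \ref{base} with $L=kn$. For $m>1$, take $p$ and $H$ from Lemma \ref{group}, and put $t=m/p$ and $l=(k+1)tn+t-2$. The given sequence $S$ has length $pl+2p-2$.

Call a subsequence a \emph{block} if its image in $G/H\cong C_p\times C_p$ is product-one. A block of weight $p$ has at most $p$ terms, so at least $4p-2$ terms remain as long as at most $l-2$ such blocks have been removed from $S$. Hence Lemma \ref{step}(2) yields disjoint blocks $T_1,\ldots,T_{l-1}$ of weight $p$. At least $3p-2$ terms are left, and by Lemma \ref{step}(1) they contain a block $T_l$ of weight $p$ or $2p$.

Order each $T_i$ arbitrarily, let $h_i\in H$ be its product, and give $h_i$ the weight of $T_i$ divided by $p$. Then $h_1\bdot\ldots\bdot h_l$ is a weighted sequence over $H$, and $H/N\cong C_t\ltimes C_t$. By induction, some of the $h_i$, of total weight $ktn$, have product $1$ in a suitable order. The corresponding blocks, concatenated in that order, form a product-one subsequence of $S$ of weight $pktn=kmn$.
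\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give all terms weight $1$. Since $|G|=m^2|N|$, the upper bound is Theorem \ref{strong} with $k=m$ if $m\ge2$, and Lemma \ref{base} with $L=|G|$ if $m=1$. For the lower bound we use the standard example (see \cite{ZG}): if $T$ is product-one free of length $\mathsf d(G)$, then $T\bdot1^{[|G|-1]}$ has no product-one subsequence of length $|G|$.

Now let $G=\langle x\rangle\ltimes\langle y\rangle$, where $x$ has order $m$ and $y$ has order $mn$. We conclude as in \cite{HZ}. The subgroup $\langle y^m\rangle$ is normal, with quotient $C_m\ltimes C_m$. The sequence $x^{[m-1]}\bdot y^{[mn-1]}$ is product-one free: reduction modulo $\langle y\rangle$ shows that a product-one subsequence contains no $x$, and then it contains no $y$ either. Therefore
$$m^2n+mn+m-2\le|G|+\mathsf d(G)\le\mathsf E(G)\le m^2n+mn+m-2,$$
and equality holds throughout.
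\end{proof}

\section{Concluding remarks}

For $G\cong C_m\ltimes C_{mn}$, the length in Theorem \ref{strong} is optimal for every $k\ge2$, as the sequence $x^{[m-1]}\bdot y^{[mn-1]}\bdot1^{[kmn-1]}$ shows. The theorem fails for $k=1$: the four elements of $C_2\times C_2$ contain no product-one pair.

The structure of $G/N$ entered the induction only through Lemma \ref{group}. The same proof therefore gives $\mathsf E(G)\le|G|+|G|/m+m-2$ whenever there is a chain $G=G_0\rhd G_1\rhd\cdots\rhd G_u$ with $G_{i-1}/G_i\cong C_{p_i}\times C_{p_i}$, where the $p_i$ are primes with product $m$. The last group $G_u$ is arbitrary and need not be normal in $G$.

\end{document}
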